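\documentclass[12pt]{amsart}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}

\numberwithin{equation}{section}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{euscript}

\newcommand{\drop}{\smallsetminus}
\newcommand{\M}{\EuScript{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Rank three matroids are Rayleigh: a short proof]
{A short proof that rank three matroids are Rayleigh}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wagner showed, by examining all configurations of at most six points,
that matroids of rank three satisfy the Rayleigh inequalities.  We
obtain this theorem by averaging an identity for $3\times 3$ Gram
matrices over a family of coin tosses.
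\end{abstract}

\maketitle

\section{Introduction.}

(Our matroid terminology is that of Oxley \cite{Ox}.)

Raising the conductance of one wire in an electrical network cannot
lower the effective conductance between two terminals.  Kirchhoff's
formula turns this principle, Rayleigh monotonicity, into an inequality
between sums over spanning trees, and Choe and Wagner \cite{CW} asked
which matroids satisfy the same inequality for their bases.

Let $\M$ be a matroid on $E$, take a variable $y_{c}$ for each $c\in E$,
and put $\y^{S}:=\prod_{c\in S}y_{c}$.  Given distinct $e,f\in E$, sort
the bases $B$ of $\M$ according to which of $e$ and $f$ they contain:
$$\sum_{B}\y^{B}=y_{e}y_{f}M_{ef}+y_{e}M_{e}^{f}+y_{f}M_{f}^{e}+M^{ef},$$
where the four coefficients involve neither $y_{e}$ nor $y_{f}$.  One
calls $\M$ \emph{Rayleigh} if, for all distinct $e$ and $f$, the
polynomial
$$\Delta M\{e,f\}:=M_{e}^{f}M_{f}^{e}-M_{ef}M^{ef}$$
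is nonnegative at all positive values of the variables.  Equivalently,
if a basis $B$ is drawn with probability proportional to $\y^{B}$, then
the events $e\in B$ and $f\in B$ are never positively correlated.  This
can fail in rank four \cite{CW}.  Our purpose is to give a short proof
of the following result.

\begin{THM}[Wagner \cite{Wa}]\label{main}
All matroids of rank at most three are Rayleigh.
\end{THM}

Wagner first reduces to the case in which $\{e,f\}$ is closed.  He then
compares $\Delta M\{e,f\}$ with a sum of squares found by experiment,
checking the coefficients in twenty-three configurations of four, five
and six points.  We know of no other proof in the literature.  The
general bound of Huh, Schr\"oter and Wang \cite{HSW} gives only
$M_{ef}M^{ef}\leq\frac{4}{3}M_{e}^{f}M_{f}^{e}$ in rank three.  The recent
extension of Theorem \ref{main} to the multivariate Tutte polynomial, by
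Zhao and Zhou \cite{ZZ}, uses Wagner's theorem as an input.

The idea here is to label the lines through $e$ and the lines through $f$
by coin tosses, and to use the labels as coordinates.  The resulting
matrix need not represent $\M$.  On average, however, its squared minors
count the bases containing $e$ or $f$ exactly, and can only overcount
the others.  This is the direction of error that the Rayleigh inequality
tolerates.  The argument is self-contained apart from the Cauchy--Binet
formula, and loops, parallel elements and further points on the line
through $e$ and $f$ need no preliminary reduction.

Several ingredients have precedents.  The two pencils of lines appear in
Wagner's sum of squares, and as a bipartite graph in \cite{ZZ}.
Determinants and the Cauchy--Binet formula are the standard route to
negative correlation when the weights are squared minors of a fixed
matrix; see \cite[Section 5]{CW} and Lyons \cite{Ly}.  Counting by means
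of the expected square of a random determinant goes back to Godsil and
Gutman \cite{GG}.  The last step in the proof of Lemma \ref{labels} is a
small case of the familiar Schwartz--Zippel argument.  Our contribution is
the random matrix of Section 3, which brings these tools to bear on an
arbitrary matroid of rank three.

\section{Preliminaries.}

We write $\cl{a}$ and $\cl{ab}$ for the closures of $\{a\}$ and $\{a,b\}$.
A \emph{line} is a flat of rank two.  As in \cite{Wa}, $A\gg B$ means
that the polynomial $A-B$ has no negative coefficient.

For a finite set $H$ and $p,q\in\RR^{H}$, let
$\ip{p}{q}:=\sum_{a\in H}y_{a}p_{a}q_{a}$.  Given
$p_{1},\ldots,p_{k}\in\RR^{H}$ and a $k$-subset $S$ of $H$, let
$[p_{1},\ldots,p_{k}]_{S}$ be the minor on the columns $S$ of the matrix
with rows $p_{1},\ldots,p_{k}$.  (Its sign will not matter.)  The
Cauchy--Binet formula expands the Gram determinant as
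\begin{equation}\label{CB}
G(p_{1},\ldots,p_{k}):=\det\bigl(\ip{p_{i}}{p_{j}}\bigr)
=\sum_{S\subseteq H:\ |S|=k}[p_{1},\ldots,p_{k}]_{S}^{2}\;\y^{S}.
\end{equation}
For any $z,u,v\in\RR^{H}$ we also have
\begin{equation}\label{gram}
G(z,u)\,G(z,v)=G(z)\,G(z,u,v)+Q^{2},
\end{equation}
in which $Q:=\ip{z}{z}\ip{u}{v}-\ip{z}{u}\ip{z}{v}$.  This is Sylvester's
identity for a $3\times 3$ determinant, and is verified by multiplying
out.

\section{A lemma on random labels.}

Let $\M$ have rank three, and let $\{e,f\}$ be an independent pair.  Put
$\ell:=\cl{ef}$ and $H:=E\drop\{e,f\}$.  The \emph{$e$-blocks} are the
sets $L\drop\ell$, for the lines $L\neq\ell$ through $e$, together with
the one-element subsets of $\ell\drop\cl{e}$.  Two lines through $e$ meet
exactly in $\cl{e}$, so the $e$-blocks partition $E\drop\cl{e}$.  Define
the \emph{$f$-blocks} in the same way.

Give each $e$-block and each $f$-block a label $0$ or $1$, by independent
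tosses of a fair coin.  Define $z,u,v\in\{0,1\}^{H}$ as follows:
\begin{itemize}
\item $z_{a}$ is $1$ if $a\notin\ell$, and is $0$ if $a\in\ell$;
\item $u_{a}$ is the label of the $e$-block of $a$, or $0$ if $a\in\cl{e}$;
\item $v_{a}$ is the label of the $f$-block of $a$, or $0$ if $a\in\cl{f}$.
\end{itemize}
Thus $z$ is not random, and $u$ and $v$ are independent.  Expectation is
denoted by $\EE$.

\begin{LMA}\label{labels}
Let $S$ be a subset of $H$.
\begin{itemize}
\item[(a)] If $|S|=2$, then $\EE\,[z,u]_{S}^{2}$ is $1/2$ when
$S\cup\{e\}$ is a basis, and is $0$ otherwise.  The same holds with $v$
and $f$ in place of $u$ and $e$.
\item[(b)] If $S$ is a basis, then $\EE\,[z,u,v]_{S}^{2}\geq 1/4$.
\end{itemize}
\end{LMA}

\begin{proof}
(a) If $S\subseteq\ell$, then the minor vanishes and $S\cup\{e\}$ is not
a basis.  So let $S=\{a,b\}$ with $a\notin\ell$.  The minor is
$u_{b}-z_{b}u_{a}$, and $S\cup\{e\}$ is a basis if and only if
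$b\notin\cl{ae}$.  If $b\in\cl{ae}$, then $b$ lies in $\cl{e}$ or in the
$e$-block of $a$, and either way the minor vanishes.  If
$b\notin\cl{ae}$, then $u_{b}$ is a fair coin independent of $u_{a}$, so
the squared minor is equally likely to be $0$ or $1$.

(b) Write $S=\{a,b,c\}$ with $a\notin\ell$.  Each of the lines $\cl{ae}$
and $\cl{af}$ contains at most one of $b$ and $c$.  These lines meet in
$\cl{a}$, so neither $b$ nor $c$ lies on both.  Exchanging $b$ and $c$ if
necessary, we may therefore assume that $b\notin\cl{ae}$ and
$c\notin\cl{af}$.  Condition on all the labels except $s:=u_{b}$ and
$t:=v_{c}$.  This fixes $u_{a}$ and $v_{a}$, and since $z_{a}=1$ the
minor is
$$(s-z_{b}u_{a})(t-z_{c}v_{a})-(u_{c}-z_{c}u_{a})(v_{b}-z_{b}v_{a}).$$
The elements $b$ and $c$ cannot share both an $e$-block and an $f$-block,
for then $\cl{bc}$ would be a line other than $\ell$ containing $e$ and
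$f$.  Hence at least one of $u_{c}$ and $v_{b}$ is fixed as well, and the
minor has the form $st+\alpha s+\beta t+\gamma$ with integers
$\alpha,\beta,\gamma$.  Such a polynomial cannot vanish at all four points
of $\{0,1\}^{2}$.  Its square is therefore at least $1$ with probability
at least $1/4$.
\end{proof}

\section{Matroids of rank three.}

\begin{PROP}\label{sos}
With the notation of Sections $2$ and $3$,
$$\Delta M\{e,f\}\gg 4\,\EE\bigl(Q^{2}\bigr).$$
\end{PROP}

\begin{proof}
The set $\{e,f,a\}$ is a basis exactly when $a\notin\ell$, so
$G(z)=M_{ef}$.  By (\ref{CB}) and Lemma \ref{labels},
$$\EE\,G(z,u)=\tfrac{1}{2}M_{e}^{f},\qquad
\EE\,G(z,v)=\tfrac{1}{2}M_{f}^{e},\qquad
\EE\,G(z,u,v)\gg\tfrac{1}{4}M^{ef}.$$
In the last of these, the triples that are not bases contribute
nonnegative coefficients to the left side.  Now take expectations in
(\ref{gram}).  As $u$ and $v$ are independent, the result is
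$$\tfrac{1}{4}M_{e}^{f}M_{f}^{e}
=M_{ef}\,\EE\,G(z,u,v)+\EE\bigl(Q^{2}\bigr)
\gg\tfrac{1}{4}M_{ef}M^{ef}+\EE\bigl(Q^{2}\bigr).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Adjoining a coloop $g$ multiplies $\Delta M\{e,f\}$ by $y_{g}^{2}$, so it
is enough to treat rank exactly three.  If $\{e,f\}$ is dependent, then
$M_{ef}=0$ and $\Delta M\{e,f\}\gg 0$.  Otherwise Proposition \ref{sos}
gives $\Delta M\{e,f\}\geq 4\,\EE(Q^{2})\geq 0$ at all positive values of
the variables.
\end{proof}

\noindent\textbf{Remark.}
The proof also accounts for Wagner's sum of squares.  Suppose that $\M$
is simple and $\{e,f\}$ is closed, and write $y(X):=\sum_{a\in X}y_{a}$.
Let $I$ and $J$ run over the $e$-blocks and the $f$-blocks contained in
$H$, with labels $u_{I}$ and $v_{J}$.  Then
$$Q=\sum_{I,J}q_{IJ}\,u_{I}v_{J},\qquad
q_{IJ}:=y(H)\,y(I\cap J)-y(I)\,y(J).$$
The matrix $(q_{IJ})$ has zero row and column sums, so $Q$ is unchanged
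when $1/2$ is subtracted from every label.  The products
$(u_{I}-\frac{1}{2})(v_{J}-\frac{1}{2})$ are orthogonal and have mean
square $1/16$, whence $4\,\EE(Q^{2})=\frac{1}{4}\sum_{I,J}q_{IJ}^{2}$.
If $I$ and $J$ are disjoint then $q_{IJ}^{2}\gg 0$.  Otherwise
$I\cap J=\{a\}$ for some $a$, and
$$q_{IJ}=y_{a}\,y\bigl(H\drop(I\cup J)\bigr)
-y(I\drop\{a\})\,y(J\drop\{a\}).$$
These are the polynomials whose squares appear in \cite[Section 4]{Wa},
with the same factor $1/4$.

\end{document}
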